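\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,geometry}
\usepackage[T1]{fontenc}

\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\newtheorem*{TheoD}{Theorem D}
\newtheorem{Lemm}{Lemma}
\newtheorem{Coro}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\Ga{\Gamma}
\def\esp{{\mathbb E}}
\def\pb{{\mathbb P}}
\def\rl{{\mathbb R}}
\def\ii{{\rm i}}
\def\M{{\bf M}}
\def\V{{\bf V}}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\Z{{\bf Z}}
\def\elaw{\stackrel{d}{=}}

\begin{document}

\title{Mittag-Leffler functions, stable laws and van Zwet's ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mittag-Leffler laws and the positive stable laws are shown to decrease with their index in van Zwet's convex transform order. This is derived from a total positivity property of order three for the Wright function, with respect to its second parameter and its argument. As a consequence, the sign of $E_{\a,\b}(-x)-E_{\a',\b}(-cx)$ is described for every $c>0$, and two conjectures of Ferreira and Simon are proved. It is also shown that the isotropic stable laws are star-ordered on the whole range $(0,2]$ in every dimension, and the strictly stable laws whose positive parts have this property are characterized. Applications are given to quantile estimators and to the recovery of the order of a subdiffusion.
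\end{abstract}

\maketitle

\section{Introduction and presentation of the results}

The Mittag-Leffler functions
$$E_{\a,\b}(x)\,=\,\sum_{n\ge0}\frac{x^n}{\Ga(\b+n\a)},\qquad E_\a\,=\,E_{\a,1},$$
play the role of the exponential in fractional calculus. For $\a\in(0,1)$ they are tied to the positive stable random variable $\Z_\a$, with Laplace transform $e^{-z^\a}$. Indeed, $E_\a$ is the moment generating function of the Mittag-Leffler random variable $\M_\a=\Z_\a^{-\a}$. The laws of $\Z_\a$ and $\M_\a$ have no closed form in general, and it is a basic problem to understand how they vary with $\a$.

The known comparisons each rely on a particular normalization. Simon \cite{Frechet} compared $\M_\a$ with the exponential law, ordered two rescalings of $\M_\a^{1/(1-\a)}$, and proved that $\Ga(1+\a)\M_\a$ decreases on $[1/2,1)$ for the convex order. Ferreira and Simon \cite{FS} extended the last result to $(0,1)$. They conjectured that $\M_\a/\Ga(1-\a)$ decreases for the stochastic order, and that $\a\mapsto E_\a(-\lambda t^\a)$ decreases on $(0,1)$ for all $\lambda,t\ge1$; see Remarks 7 (b) and 4 in \cite{FS}.

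In this paper we compare the laws under all normalizations at once. Let $X,Y$ have positive densities on $(0,\infty)$, and let $T=F_Y^{-1}\circ F_X$ be the increasing map transporting the law of $X$ onto that of $Y$. One writes
$$X\prec_c Y\quad\mbox{if $T$ is convex,}\qquad\qquad X\prec_* Y\quad\mbox{if $T(x)/x$ is non-decreasing.}$$
The first relation is the convex transform order of van Zwet \cite{Zwet}. It implies the second one, the star order, which in turn implies the convex order when the means agree; see Section 4.B in \cite{Shaked}. Our main result is the following.

\begin{TheoA}
For every $0<\a<\a'<1$, one has
$$\M_{\a'}\,\prec_c\,\M_\a\qquad\mbox{and}\qquad\Z_{\a'}\,\prec_c\,\Z_\a.$$
In both cases the transport map is strictly convex.
\end{TheoA}

The two statements are distinct, because the exponent in $\M_\a=\Z_\a^{-\a}$ varies with $\a$. Matching the means in the first one gives back the convex ordering of \cite{FS}. Matching the densities at zero proves the conjectured stochastic ordering, in a stronger form. The second statement shows that the index, scale and location of a one-sided stable law are determined by any three of its quantiles. See Corollary \ref{C1} for the last two facts.

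\medskip

Theorem A comes from a property of the Wright function. For $\a\in(0,1)$ and $\b\in\rl$, set
$$\phi_{\a,\b}(x)\,=\,\sum_{n\ge0}\frac{(-x)^n}{n!\,\Ga(\b-n\a)}\qquad\mbox{and}\qquad u_{\a,\b}(x)\,=\,x^{\b-1}\phi_{\a,\b}(x^{-\a}).$$
It is classical, see \cite{Wright,Zolo}, that for $\b\ge0$ both functions are positive on $(0,\infty)$, with
\begin{equation}\label{Transf}
\int_0^\infty x^{s-1}\phi_{\a,\b}(x)\,dx\,=\,\frac{\Ga(s)}{\Ga(\b+\a s)}\qquad\mbox{and}\qquad\int_0^\infty e^{-zx}u_{\a,\b}(x)\,dx\,=\,z^{-\b}e^{-z^\a}
\end{equation}
for $s,z>0$. In particular, $\phi_{\a,1-\a}$ is the density of $\M_\a$, and $u_{\a,\b}$ is the fractional integral of order $\b$ of the density of $\Z_\a$.

\begin{TheoB}
Let $\a\in(0,1)$ and $n\le3$. For all $0\le\b_1<\dots<\b_n$ and $0<x_1<\dots<x_n$, one has
$$(-1)^{\frac{n(n-1)}{2}}\det\big[\phi_{\a,\b_i}(x_j)\big]\,>\,0\qquad\mbox{and}\qquad\det\big[u_{\a,\b_i}(x_j)\big]\,>\,0.$$
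\end{TheoB}

The closest earlier result we know is the log-concavity of $\phi_{\a,\b}$ for $\b\ge\a$, obtained in Theorem D of \cite{Wright}. It corresponds to the first inequality with $n=2$ and $\b_2-\b_1=\a$. The usual route to total positivity, through P\'olya frequency functions, is not available here: the density of $\log\Z_\a$ is not log-concave for $\a>1/2$ \cite{MSU}, nor is that of $\M_\a$ for $\a>0.7716\ldots$ \cite{Wright}. We will also see in Remark \ref{R1} that the second inequality fails for large $n$ whenever $1/\a$ is not an integer. Our proof bounds the number of sign changes of a function by following the argument of its Laplace transform along the negative half-line. The idea of counting the multiples of $\pi$ crossed by this argument is taken from the work of Simon \cite{Bell} and Kwa\'snicki \cite{Kwas} on the bell-shape. In their setting each level is crossed only once. Here the argument may turn back, and the main point is to show that it does so at most once.

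\medskip

Our third result compares two Mittag-Leffler functions on the negative half-line, at arbitrary relative scales.

\begin{TheoC}
Let $0<\a<\a'<1$ and $\b>\a'$, and set
$$c_0\,=\,\frac{\Ga(\b-\a)}{\Ga(\b-\a')}\;<\;c_1\,=\,\frac{\Ga(\b+\a')}{\Ga(\b+\a)}\cdot$$
On $(0,\infty)$, the function $x\mapsto E_{\a,\b}(-x)-E_{\a',\b}(-cx)$ is negative if $0<c\le c_0$ and positive if $c\ge c_1$. If $c_0<c<c_1$, it vanishes exactly once, being first negative and then positive.
\end{TheoC}

For $\b=1$, the case $c\ge c_1$ follows from Theorem C in \cite{FS}, and the other two cases yield the inequalities conjectured there; see Corollary \ref{C2}. In Corollary \ref{C3} we find the exact range of times at which the inverse stable subordinator is stochastically monotone in its index. At those times a single observation determines the order of a subdiffusion, with no spectral assumption on its generator.

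\medskip

Our last result concerns stable laws which are not one-sided. For $\a\in(0,2]$, let $\X_\a$ be the random vector of $\rl^d$ with characteristic function $e^{-|\xi|^\a}$. Let $\X_{\a,\rho}$ be the real strictly stable random variable with characteristic function $\exp(-\xi^\a e^{\ii\pi\a(1/2-\rho)})$ for $\xi>0$, so that $\rho=\pb[\X_{\a,\rho}>0]$. The admissible indices are $0<\a\le1/\max(\rho,1-\rho)$ if $\rho\in(0,1)$, and $0<\a<1$ if $\rho=1$. We write $\X_{\a,\rho}^+$ for $\X_{\a,\rho}$ conditioned to be positive.

\begin{TheoD}
{\em (a)} In every dimension $d\ge1$, one has $|\X_{\a'}|\prec_*|\X_\a|$ for all $0<\a<\a'\le2$.

{\em (b)} Let $\rho\in(0,1]$ and let $\a<\a'$ be admissible. Then $\X^+_{\a',\rho}\prec_*\X^+_{\a,\rho}$ if and only if $\rho\le1/2$ or $\rho=1$.

Whenever one of these orderings holds, the ratio $T(x)/x$ is strictly increasing.
\end{TheoD}

In dimension one, this shows that the quantile ratios of a symmetric stable law are strictly monotone in $\a$. The estimator of Fama and Roll \cite{FR}, and that of McCulloch \cite{McC} in the symmetric case, invert such a ratio by means of numerical tables. We know of no earlier proof that the inversion is unambiguous.

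\section{Proof of Theorem A}

In this section we take Theorem B for granted; its proof is independent and comes next. From now on we often drop the index $\a$ in $\phi_{\a,\b}$ and $u_{\a,\b}$, and a dot denotes the derivative in $\b$. Termwise computations on the series give
\begin{equation}\label{Rules}
\partial_x\phi_\b\,=\,-\phi_{\b-\a},\qquad\partial_\a\phi_\b\,=\,x\,\dot\phi_{\b-\a},\qquad\a x\,\phi_{\b+1-\a}\,=\,\phi_\b-\b\,\phi_{\b+1}.
\end{equation}

We use an infinitesimal criterion in the spirit of \cite{SM}. Let $F_\a$ be a smooth family of distribution functions on $(0,\infty)$, with positive densities $f_\a$ and quantile functions $Q_\a$. Set $v_\a=-\partial_\a F_\a/f_\a$. Then $\partial_\a Q_\a=v_\a(Q_\a)$, so that
\begin{equation}\label{Flow}
\partial_\a\log Q_\a'(p)\,=\,v_\a'(Q_\a(p))\qquad\mbox{and}\qquad\partial_\a\log Q_\a(p)\,=\,\frac{v_\a(Q_\a(p))}{Q_\a(p)}\cdot
\end{equation}
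Suppose that every $v_\a$ is strictly concave. Integrating the first identity shows that $Q_\a'/Q_{\a'}'$ is strictly increasing for $\a<\a'$, which means that $T=Q_\a\circ F_{\a'}$ is strictly convex. It remains to check the strict concavity of $v_\a$ for our two families. Recall that a function $w$ is strictly convex if and only if the determinant with rows $(1)$, $(x_j)$, $(w(x_j))$ is positive for all $x_1<x_2<x_3$.

For $\M_\a$ one has $F_\a=1-\phi_1$ and $f_\a=\phi_{1-\a}$, so that $v_\a=x\dot\phi_{1-\a}/\phi_{1-\a}$. The last identity in \eqref{Rules} and its derivative in $\b$, taken at $\b=0$, give
$$\frac{\phi_0}{\phi_{1-\a}}\,=\,\a x\qquad\mbox{and}\qquad\a\,v_\a\,=\,\frac{\dot\phi_0}{\phi_{1-\a}}\,-\,\frac{\phi_1}{\phi_{1-\a}}\cdot$$
Apply Theorem B to the triple $(0,1-\a,1)$ and divide the $j$-th column by $\phi_{1-\a}(x_j)$. This shows that $\phi_1/\phi_{1-\a}$ is strictly convex. In the same way, the triple $(0,\eta,1-\a)$ shows that $\phi_\eta/\phi_{1-\a}$ is concave for $0<\eta<1-\a$. Hence
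$$\frac{\dot\phi_0}{\phi_{1-\a}}\,=\,\lim_{\eta\downarrow0}\,\frac1\eta\left(\frac{\phi_\eta}{\phi_{1-\a}}-\a x\right)$$
is concave, and $v_\a$ is strictly concave.

For $\Z_\a$ one has $F_\a=u_1$ and $f_\a=u_0$. Comparing Laplace transforms in \eqref{Transf} gives $xu_0=\a u_{1-\a}$ and $\partial_\a u_1=\dot u_{1-\a}$. Theorem B for the triple $(0,1-\a,\b)$ shows that $u_\b/u_0$ is convex for $\b>1-\a$. Hence
$$v_\a\,=\,-\frac{\dot u_{1-\a}}{u_0}\,=\,-\lim_{\b\downarrow1-\a}\,\frac{1}{\b-1+\a}\left(\frac{u_\b}{u_0}-\frac x\a\right)$$
is concave. If it were affine, then $z^{\a-1}\log z$ would be a linear combination of $1$ and $z^{\a-1}$. Being analytic, $v_\a$ is therefore strictly concave.
\qed

\begin{Coro}\label{C1}
{\em (a)} For $0<\a<\a'<1$, the map transporting $\M_{\a'}/\Ga(1-\a')$ onto $\M_\a/\Ga(1-\a)$ satisfies $T'>1$ on $(0,\infty)$. In particular, $\M_\a/\Ga(1-\a)$ decreases on $(0,1)$ for both the dispersive order and the stochastic order.

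{\em (b)} Fix $0<p_1<p_2<p_3<1$. The quantiles of $b+c\,\Z_\a$ at the levels $p_1,p_2,p_3$ determine $(\a,b,c)\in(0,1)\times\rl\times(0,\infty)$.
\end{Coro}

\begin{proof}
In (a), both densities equal one at zero, so that $T(0)=0$ and $T'(0)=1$, and $T$ is strictly convex. In (b), the ratio $(Q(p_3)-Q(p_2))/(Q(p_2)-Q(p_1))$ does not depend on $b,c$, and it is strictly decreasing in $\a$ by Theorem A. It determines $\a$, after which two quantiles determine $b$ and $c$.
\end{proof}

\section{Proof of Theorem B}

We need three lemmas. The first one is elementary, and will prevent the argument of our Laplace transforms from turning back twice.

\begin{Lemm}\label{L1}
Let $\delta,c>0$, $\Delta=\delta+2\pi$ and $\g\in(0,2)$. The set of all $\sigma\in\rl$ such that
$$\frac{\delta}{\sigma^2+\delta^2}\,-\,\frac{\Delta}{\sigma^2+\Delta^2}\;>\;c\,e^{\g\sigma}$$
is an interval, possibly empty.
\end{Lemm}

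\begin{proof}
Set $y=-\sigma$. The left-hand side equals
$$L(y)\,=\,\frac{2\pi(\delta\Delta-y^2)}{(y^2+\delta^2)(y^2+\Delta^2)},$$
and it suffices to show that $e^{\g y}L(y)$ is unimodal on $\{y^2<\delta\Delta\}$. Its logarithmic derivative is $\g-2\Lambda$, where $\Lambda=\Lambda_1+\Lambda_2+\Lambda_3$ and
$$\Lambda_1=\frac{y}{\delta\Delta-y^2},\qquad\Lambda_2=\frac{y}{y^2+\delta^2},\qquad\Lambda_3=\frac{y}{y^2+\Delta^2}\cdot$$
Since $\Lambda\le0$ for $y\le0$, it is enough to prove that $\Lambda(y)>1$ at every $y>0$ where $\Lambda'(y)\le0$. One has $\Lambda_3'>0$ and
$$y\,(\Lambda_1+\Lambda_2)'\,=\,(\Lambda_1+\Lambda_2)\big(1-2y(\Lambda_2-\Lambda_1)\big).$$
At such a point, therefore, $2y(\Lambda_2-\Lambda_1)>1$. With $r=y^2/\delta^2$ and $k=\Delta/\delta>r$, this reads $(r-1)/(r+1)>2r/(k-r)$. Hence $r>1$ and
$$k\,>\,7+3(r-1)+\frac{4}{r-1}\,\ge\,7+4\sqrt3\,>\,1+4\pi.$$
This forces $\delta<1/2$, and so $\delta\Delta<4$. Using $2y(\Lambda_2-\Lambda_1)>1$ again, we obtain
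$$\Lambda\,>\,2\Lambda_1+\frac1{2y}\,>\,\frac{2y}{\delta\Delta}+\frac1{2y}\,\ge\,\frac{2}{\sqrt{\delta\Delta}}\,>\,1.$$
\end{proof}

The second lemma is the core of the proof. For $\g\in(0,1)\cup(1,2)$, we set $h(z)=-z^\g$ if $\g<1$ and $h(z)=z^\g$ if $\g>1$.

\begin{Lemm}\label{L2}
Let $a<2$, let $P$ be a real monic polynomial of degree $n\in\{1,2\}$, and set
$$g(x)\,=\,\frac1{2\pi\ii}\int_{1+\ii\rl}e^{xz+h(z)}\,z^{a-1}P(\log z)\,dz,\qquad x\in\rl.$$
Let $N=n$ if $a\le1$ and $N=n+1$ if $a>1$. Then there is no sequence $x_0<\dots<x_N$ such that $(-1)^ig(x_i)<0$ for all $i$.
\end{Lemm}

\begin{proof}
Suppose that such a sequence exists. It survives small perturbations of $a$ and $P$. Decreasing $a$ slightly if necessary, we may assume that $a$ is not an integer, and that no root of $P$ has imaginary part $\pm\pi$. Next, $g$ vanishes at $-\infty$, and $g'$ is the function associated with $a+1$. By the mean value theorem, $g'$ has a sequence of the same kind. We may hence assume $a>0$, so that $N=n+\lfloor a\rfloor$.

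We first truncate the Thorin measure of $h$; see \cite{Bond} for this notion. Set $\kappa=|\sin(\pi\g)|$, $U(dt)=\pi^{-1}\kappa\g\,t^{\g-1}dt$ and
$$h_R(z)\,=\,-\int_0^R\log(1+z/t)\,U(dt).$$
Set also $b_R=0$ if $\g<1$, and $b_R=\int_0^Rt^{-1}U(dt)$ if $\g>1$. Then $h_R(z)+b_Rz\to h(z)$ as $R\to\infty$. We let $R$ run through the values for which $U(0,R)+1-a=K+1/2$ with $K$ a positive integer, and we define
$$G_R(z)\,=\,e^{h_R(z)}z^{a-1}P(\log z),\qquad g_R(x)\,=\,\frac1{2\pi\ii}\int_{1+\ii\rl}e^{xz}G_R(z)\,dz.$$
On the line of integration, $|e^{h_R(z)-h_R(1)}|$ is non-increasing in $R$. Hence $g_R(x+b_R)\to g(x)$ by dominated convergence, and $g_R$ has a sequence of the forbidden kind for all large $R$.

The function $G_R$ is holomorphic outside $(-\infty,0]$ and extends continuously to both sides of $(-\infty,0)$. It is $O(|z|^{a-1}\log^2|z|)$ at zero and $O(|z|^{-K-1/2}\log^2|z|)$ at infinity. Set $m(t)=-\pi^{-1}\,{\rm Im}\,G_R(-t+\ii0)$. By Cauchy's theorem, $g_R$ vanishes on $(-\infty,0]$, its Laplace transform is $G_R$, and
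\begin{equation}\label{Ortho}
g_R(x)\,=\int_0^\infty e^{-xt}m(t)\,dt\quad(x>0),\qquad\int_0^\infty t^km(t)\,dt\,=\,0\quad(0\le k<K).
\end{equation}

We now show that $m$ has at most $K+N$ sign changes. Let $\theta(s)$ be the continuous argument of $P(s+\ii\pi)$ which vanishes at $s=+\infty$. Then $m(t)=\pi^{-1}|G_R(-t+\ii0)|\sin\omega(t)$, where
$$\omega(t)\,=\,\kappa\min(t,R)^\g+\pi(1-a)-\theta(\log t)\;\longrightarrow\;\pi(K+1/2)\qquad\mbox{as $t\to\infty$.}$$
There are two cases.

\begin{itemize}
\item All roots of $P$ lie in the strip $|{\rm Im}\,w|<\pi$. Then $\theta$ decreases from $n\pi$ to $0$, and $\omega$ increases from $\pi(1-a-n)$. It crosses exactly $K+n+\lfloor a\rfloor=K+N$ multiples of $\pi$.

\item One has $n=2$, and the roots are $s_0\pm\ii(\pi+\delta)$ with $\delta>0$. Then $\theta(-\infty)=0$, and $\theta'(s_0+\sigma)$ is the left-hand side in Lemma \ref{L1}. For large $R$ one has $\theta'<0$ on $[\log R,\infty)$, so that $\omega$ increases on $[R,\infty)$. For $s<\log R$, the derivative of $\omega(e^s)$ is $\kappa\g e^{\g s}-\theta'(s)$. By Lemma \ref{L1}, it is negative on at most one interval. On this interval $\omega$ loses less than $\int_\rl\delta(\sigma^2+\delta^2)^{-1}d\sigma=\pi$, so there is at most one downward crossing of a multiple of $\pi$. Since $\omega$ starts from $\pi(1-a)$, the upward crossings outnumber the downward ones by $K+\lfloor a\rfloor$. The total is at most $K+\lfloor a\rfloor+2=K+N$.
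\end{itemize}

This implies that $g_R$ has at most $N$ positive zeroes. Indeed, suppose that it vanishes at distinct points $y_0,\dots,y_N>0$. By \eqref{Ortho}, $m$ is orthogonal to the space spanned by
$$1,\;t,\;\dots,\;t^{K-1},\;e^{-y_0t},\;\dots,\;e^{-y_Nt}.$$
By Rolle's theorem, a non-zero element of this space has at most $K+N$ real zeroes, counted with multiplicity. Prescribe $K+N$ distinct zeroes: the sign changes of $m$, completed if necessary by negative points. The resulting element changes sign on $(0,\infty)$ exactly where $m$ does, and cannot be orthogonal to $m$.

Finally, $g_R$ is bounded and has a constant sign to the right of zero. This sign is positive, since the Laplace transform $G_R(z)$ is positive for large $z$ and decays only polynomially. The points of a forbidden sequence for $g_R$ are positive, and the first value is negative. Such a sequence therefore produces $N+1$ positive zeroes, a contradiction.
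\end{proof}

The third lemma will provide a boundary condition at $x=0$.

\begin{Lemm}\label{L3}
Let $\a\in(1/2,1)$, $A(\b)=\Ga(\b)/\Ga(\b-\a)$ and $B(\b)=\Ga(\b)/\Ga(\b-2\a)$. Then $A'>0$ and $A'B''-A''B'>0$ on $(0,\infty)$.
\end{Lemm}

\begin{proof}
Differentiating the beta integral and continuing analytically in $a$, we have
$$(-\partial_\b)^j\,\frac{\Ga(\b)}{\Ga(\b-a)}\,=\,\frac1{\Ga(-a)}\int_0^\infty e^{-\b t}\,t^j(1-e^{-t})^{-1-a}\,dt,\qquad a<j.$$
Since $\Ga(-\a)<0<\Ga(-2\a)$, this gives $A'>0$, $A''<0$ and $B''>0$. The ratio $\varrho=-B''/A''$ is a positive multiple of the mean of the decreasing function $(1-e^{-t})^{-\a}$, under the law proportional to $e^{-\b t}t^2(1-e^{-t})^{-1-\a}dt$. Hence $\varrho'>0$. Setting $\Xi=B'+\varrho A'$, we have
$$A'B''-A''B'\,=\,-A''\,\Xi\qquad\mbox{and}\qquad\Xi'\,=\,\varrho'A'\,>\,0.$$
It is thus enough to prove that $\Xi(0+)>0$.

Let $\psi$ be the digamma function. For $a\in\{\a,2\a\}$, as $\b\to0$,
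$$\frac{\Ga(\b)}{\Ga(\b-a)}\,=\,\frac1{\Ga(-a)}\left(\frac1\b+\psi(1)-\psi(-a)+\frac{J(a)}2\,\b+O(\b^2)\right),$$
where $J(a)=(\psi(1)-\psi(-a))^2+\psi'(1)-\psi'(-a)$. It follows that $\varrho=-\Ga(-\a)/\Ga(-2\a)+O(\b^3)$ and
$$\Xi(0+)\,=\,\frac{J(2\a)-J(\a)}{2\,\Ga(-2\a)}\cdot$$
Set $H(a)=\psi(1+a)-\psi(1)=\sum_{k\ge1}\big(k^{-1}-(k+a)^{-1}\big)$. This function is increasing and concave, with $H(0)=0$ and $H(1)=1$. By the reflection formula,
$$J(a)\,=\,2\pi H(a)\cot(\pi a)\,+\,H(a)^2+\psi'(1+a)\,+\,\psi'(1)-\pi^2.$$
On the one hand, since $\tan(\pi\a)<0$ and $H(2\a)\le2H(\a)$,
$$2H(2\a)\cot(2\pi\a)-2H(\a)\cot(\pi\a)\,=\,\big(H(2\a)-2H(\a)\big)\cot(\pi\a)-H(2\a)\tan(\pi\a)\,>\,0.$$
On the other hand, a termwise comparison and the bound $H(\a)+H(2\a)\ge3/2$ give
$$\psi'(1+\a)-\psi'(1+2\a)\,\le\,\Big(\frac23+\frac12\Big)\big(H(2\a)-H(\a)\big)\,<\,H(2\a)^2-H(\a)^2.$$
Hence $J(2\a)>J(\a)$.
\end{proof}

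We can now prove the theorem, starting with non-strict inequalities. Given a smooth positive kernel $k(\b,x)$ on $(0,\infty)^2$, set $\ell=-\dot k/k$ and $q=\ddot k/k$, and consider the following property.
\begin{equation}\label{Crit}
\mbox{For each $\b>0$, $\ell$ is strictly increasing in $x$ and $q$ is a convex function of $\ell$.}
\end{equation}
By a standard Wronskian argument \cite{Karlin}, it implies
\begin{equation}\label{RR}
(-1)^{\frac{n(n-1)}2}\det\big[k(\b_i,x_j)\big]\,\ge\,0,\qquad n\le3.
\end{equation}
Indeed, fix $x_1<x_2<x_3$ and set $k_j(b)=k(-b,x_j)$. By \eqref{Crit}, the Wronskian of $k_1,k_2$ is positive and that of $k_1,k_2,k_3$ is non-negative. Hence $p_2=k_2/k_1$ has a positive derivative, and $p_3=k_3/k_1$ satisfies $(p_3'/p_2')'\ge0$. Thus $p_3$ is a convex function of $p_2$, which gives \eqref{RR} on reversing the rows. For our kernels, the case $\b_1=0$ follows by continuity.

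\medskip

\noindent{\em The second kernel.} By \eqref{Transf}, $P(-\partial_\b)u_\b$ is the function $g$ of Lemma \ref{L2} with $\g=\a$ and $a=1-\b<1$, so that $N=n$. Take $k(\b,x)=u_\b(1/x)$. The case $n=1$ shows that $\ell$ is non-decreasing. It is analytic, and it is not constant by \eqref{Transf}, so it is strictly increasing. The case $n=2$ shows that no function $q+\lambda\ell+\mu$ takes the signs $-,+,-$ at three successive points. This means that $q$ is a convex function of $\ell$. Hence \eqref{Crit} holds, and reversing the columns in \eqref{RR} gives $\det[u_{\b_i}(x_j)]\ge0$.

\medskip

\noindent{\em The first kernel for $\a\in(1/2,1)$.} Set $\g=1/\a\in(1,2)$. In Hankel's formula
$$\phi_\b(x)\,=\,\frac1{2\pi\ii}\int e^{w-xw^\a}w^{-\b}\,dw,$$
substitute $w=z^\g$. The new contour goes to infinity along the rays $\arg z=\pm\pi\a$. It can be moved to a vertical line, since $e^{z^\g}$ decays faster than any exponential for $\pi/2\le|\arg z|\le\pi\a$. This gives
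$$\phi_\b(x)\,=\,\frac{\g}{2\pi\ii}\int_{1+\ii\rl}e^{-xz+z^\g}z^{a-1}\,dz\qquad\mbox{with}\quad a=\g(1-\b)<2.$$
Fix $\b>0$ and take $k(\b,x)=\phi_\b(x)$, which is positive and analytic on $[0,\infty)$. For every monic $P$, the function $P(-\partial_\b)\phi_\b(x)$ is a positive multiple of $g(-x)$, where $g$ is associated with another monic polynomial of the same degree. Reading from left to right on $[0,\infty)$, Lemma \ref{L2} therefore says that:
\begin{itemize}
\item[(i)] no function $\ell+\mu$ takes the successive signs $-,+,-$;
\item[(ii)] no function $q+\lambda\ell+\mu$ takes the successive signs $+,-,+,-$.
\end{itemize}
Moreover, $\partial_x^j\phi_\b(0)=(-1)^j/\Ga(\b-j\a)$. Let us evaluate the determinants $\det[(-\partial_\b)^i\partial_x^j\phi_\b]$ of orders two and three at $x=0$, factoring out $\phi_\b$ once as a function of $x$ and once as a function of $\b$. By Lemma \ref{L3}, we obtain
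\begin{equation}\label{Bdry}
\ell_x\,=\,A'\,>\,0\qquad\mbox{and}\qquad\ell_x\,q_{xx}-\ell_{xx}\,q_x\,=\,A'B''-A''B'\,>\,0\qquad\mbox{at $x=0$.}
\end{equation}

Suppose that $\ell(x_1)>\ell(x_2)$ for some $x_1<x_2$. By \eqref{Bdry}, the maximum of $\ell$ on $[0,x_2]$ then exceeds both $\ell(0)$ and $\ell(x_2)$, which contradicts (i). Being analytic and non-constant, $\ell$ is strictly increasing. We can hence write $q=\chi(\ell)$ with $\chi$ continuous, and \eqref{Bdry} shows that $\chi$ is strictly convex near $\ell(0)$.

Suppose that $\chi$ is not convex. Choose three points to the right of $\ell(0)$ at which convexity fails. To their left, choose three more points in the region of strict convexity. The polygon inscribed in the graph of $\chi$ at these six points has slopes $s_1,\dots,s_5$ with $s_1<s_2$ and $s_4>s_5$. Let $L$ be the line supporting an edge of maximal slope. This edge is neither the first nor the last, and $\chi-L$ is positive at the first point and negative at the sixth. Rotate $L$ slightly clockwise about the midpoint of the edge. Then $\chi-L$ takes the signs $+,-,+,-$, which contradicts (ii). Hence \eqref{Crit} holds, and so does \eqref{RR}.

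\medskip

\noindent{\em The first kernel for $\a\le1/2$.} The case $\a=1/2$ follows by continuity. For $\a<1/2$, comparing Mellin transforms by \eqref{Transf} and the duplication formula gives
$$\phi_{\a,\b}(x)\,=\,\frac{x}{2\sqrt\pi}\int_0^\infty\phi_{2\a,\b}(t)\,e^{-x^2/4t}\,t^{-3/2}\,dt.$$
The kernel $e^{-x^2/4t}$ is totally positive in $(t,x)$. By the basic composition formula \cite{Karlin}, property \eqref{RR} passes from $2\a$ to $\a$. By induction, it holds for all $\a\in(0,1)$.

\medskip

\noindent{\em Strictness.} For either kernel, the functions $k(\b_i,\cdot)$ are analytic, and they are linearly independent by \eqref{Transf}. The monotone ratio $k(\b_2,\cdot)/k(\b_1,\cdot)$ is therefore strictly monotone, which settles $n=2$. By \eqref{RR}, the ratio $k(\b_3,\cdot)/k(\b_1,\cdot)$ is a convex or concave function of the previous one. If a determinant of order three vanished, this function would be affine on an interval, contradicting linear independence.
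\qed

\begin{Rem}\label{R1}
(a) The condition $\b\ge0$ cannot be relaxed. For $\b<0$, the Mellin transform of $\phi_\b$ vanishes at $s=-\b/\a>0$, so that $\phi_\b$ changes sign.

\medskip

(b) One has $E_{\a,\b}(x)=\int_0^\infty e^{xt}\phi_{\a,\b-\a}(t)\,dt$. By the composition formula, the first inequality of Theorem B also holds for the kernel $E_{\a,\b}(x)$ on $[\a,\infty)\times\rl$.

\medskip

(c) If $1/\a$ is not an integer, then $u_{\a,\b}(x)$ is not totally positive of all orders. Suppose the contrary, and fix distinct $\b_1,\dots,\b_n>0$. By the variation-diminishing property \cite{Karlin}, the second derivative of a non-zero function $e^{-z^\a}\sum c_iz^{-\b_i}$ has at most $n-1$ positive zeroes, counted with multiplicity. By Rolle's theorem, the Wronskian of $z^{-\b_1},\dots,z^{-\b_n},e^{z^\a},ze^{z^\a}$ does not vanish on $(0,\infty)$. Applying the operator $\prod_i(z\partial_z+\b_i)$ and letting all $\b_i\to1$, we deduce that
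$$z\,\longmapsto\,\sum_{l\ge0}\frac{(2+\a l)^nz^{1+\a l}}{l!}\;\Big/\;\sum_{l\ge0}\frac{(1+\a l)^nz^{\a l}}{l!}$$
is monotone. It vanishes at zero, so it is non-decreasing. Now take $z=e^{-n/(1+w_0)}$, for which $(1+w)^nz^w$ is maximal at $w=w_0$, and let $n\to\infty$. The two sets of exponents being disjoint, the ratio tends to $\infty$ for $w_0=1$, and to $0$ for $w_0=\a l>1$. This is a contradiction.
\end{Rem}

\section{Proof of Theorem C}

The inequality $c_0<c_1$ comes from the strict log-convexity of the Gamma function. Fix $\b>0$. For $0<\a<\min(\b,1)$, let $\Y_\a$ have density $\Ga(\b)\phi_{\a,\b-\a}$. Its distribution function is $F_\a=1-\Ga(\b)\phi_{\a,\b}$, and \eqref{Transf} gives
$$\esp[\Y_\a^n]\,=\,\frac{n!\,\Ga(\b)}{\Ga(\b+n\a)}\qquad\mbox{and}\qquad\esp[e^{-x\Y_\a}]\,=\,\Ga(\b)\,E_{\a,\b}(-x).$$
By \eqref{Rules}, this family satisfies $v_\a(x)/x=\dot\phi_{\b-\a}(x)/\phi_{\b-\a}(x)$, which is non-increasing by Theorem B with $n=2$. Let $T$ transport $\Y_{\a'}$ onto $\Y_\a$. The second identity in \eqref{Flow} shows that $T(s)/s$ is non-decreasing. Its limit at zero is the ratio of the densities at zero, namely $c_0$. It is unbounded, because $\esp[\Y_\a^n]/\esp[\Y_{\a'}^n]$ grows faster than any geometric sequence. By analyticity,
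\begin{equation}\label{Star}
s\mapsto T(s)/s\quad\mbox{increases strictly from $c_0$ to $\infty$.}
\end{equation}

Set $G(s)=\pb[\Y_\a\le s]-\pb[c\Y_{\a'}\le s]$. An integration by parts gives
$$\Ga(\b)\big(E_{\a,\b}(-x)-E_{\a',\b}(-cx)\big)\,=\,x\int_0^\infty e^{-xs}G(s)\,ds,$$
and $G(cs)=F_\a(cs)-F_\a(T(s))$ has the sign of $c-T(s)/s$. If $c\le c_0$, then $G$ is negative and we are done. If $c>c_0$, then $G$ is positive on some interval $(0,s_0)$ and negative on $(s_0,\infty)$. The function
$$x\,\longmapsto\,\int_0^\infty e^{-x(s-s_0)}G(s)\,ds$$
is then strictly increasing and tends to $\infty$. Its value at zero is $c\,\esp[\Y_{\a'}]-\esp[\Y_\a]$, which has the sign of $c-c_1$. This gives the two remaining cases.
\qed

\medskip

The next corollary contains the inequalities conjectured in Remarks 7 (b) and 4 of \cite{FS}.

\begin{Coro}\label{C2}
{\em (a)} For every $x>0$, the mapping $\a\mapsto E_\a(-x/\Ga(1-\a))$ increases on $(0,1)$.

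{\em (b)} For all $\lambda,t\ge1$, the mapping $\a\mapsto E_\a(-\lambda t^\a)$ decreases on $(0,1)$.
\end{Coro}

\begin{proof}
Part (a) is Theorem C with $\b=1$ and $c=c_0$. For (b), let $\a<\a'$. Theorem B in \cite{FS} gives $E_\a(-1)>E_{\a'}(-1)$. By Theorem C with $\b=c=1$, we then have $E_\a(-x)>E_{\a'}(-x)$ for all $x\ge1$. Hence $E_\a(-\lambda t^\a)>E_{\a'}(-\lambda t^\a)\ge E_{\a'}(-\lambda t^{\a'})$.
\end{proof}

We now turn to subdiffusions. The inverse $\a$-stable subordinator at time $t$ is distributed as $t^\a\M_\a$. If $(P_s)$ is a bounded strongly continuous semigroup, the associated Cauchy problem with a Caputo time derivative of order $\a$ and initial datum $f$ is solved by $\esp[P_{t^\a\M_\a}f]$; see \cite{BM}.

\begin{Coro}\label{C3}
Let $\a_0\in(0,1)$ and $t>0$. The family $t^\a\M_\a$ is non-increasing on $(0,\a_0]$ for the stochastic order if and only if $t\le e^{\psi(1-\a_0)}$. In that case, the mapping $\a\mapsto\esp[w(t^\a\M_\a)]$ is strictly increasing on $(0,\a_0]$ for every bounded, non-increasing and non-constant function $w$ on $(0,\infty)$.
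\end{Coro}

\begin{proof}
Use \eqref{Star} with $\b=1$. For $\a<\a'$, the variable $t^{\a'}\M_{\a'}$ is stochastically smaller than $t^\a\M_\a$ if and only if $t^{\a'}\Ga(1-\a')\le t^\a\Ga(1-\a)$. The distribution functions are then strictly ordered on $(0,\infty)$. It remains to note that $\a\mapsto t^\a\Ga(1-\a)$ has the increasing logarithmic derivative $\log t-\psi(1-\a)$.
\end{proof}

\begin{Rem}
(a) One may take for $w(s)$ the probability that a killed Markov process, started at a given point, is alive at time $s$. Provided $w$ is not constant, one value of the survival probability of the subdiffusion, at any time $t\le e^{\psi(1-\a_0)}$, determines $\a\in(0,\a_0]$. The threshold does not depend on the generator, which need not be symmetric. This complements \cite{AS}, where the monotonicity of $E_\a(-t^\a)$ for small $t$ is obtained on intervals $[\a_*,1]$.

\medskip

(b) Remark 5 (b) in \cite{FS} also asks whether $\a\mapsto E_{\a,\a}(-1)$ increases on $(0,1)$. This is true, and needs only the material of \cite{FS}. Write $E_\a(-x^\a)=\esp[e^{-x\V_\a}]$. It is shown in the proof of Theorem B of \cite{FS} that $\pb[\V_{\a'}>t]-\pb[\V_\a>t]$ has the sign of $1-t$ for $\a<\a'$. Since $E_{\a,\a}(-1)=\esp[\V_\a e^{-\V_\a}]$, it suffices to integrate this difference against $(te^{-t})'=(1-t)e^{-t}$.
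\end{Rem}

\section{Proof of Theorem D}

The star order is the dispersive order of the logarithms. It is preserved by positive powers, and we extend it by letting constants be its smallest elements. By the theorem of Lewis and Thompson \cite{LT}, if $X\prec_*Y$ and if $W$ is an independent positive variable whose logarithm has a log-concave density, then $WX\prec_*WY$. With the convention $\Z_1=1$, Theorem A shows that $\Z_\a$ decreases on $(0,1]$ for the star order.

For (a), we use the subordination identity $|\X_\a|\elaw\sqrt{2\Z_{\a/2}}\times|{\bf N}|$, where ${\bf N}$ is an independent standard Gaussian vector. The density of $\log|{\bf N}|$ is proportional to $\exp(dy-e^{2y}/2)$, which is log-concave. This gives the ordering.

For (b), the case $\rho=1$ is contained in Theorem A. If $\rho\le1/2$, we use Zolotarev's independent factorization, Formula (3.3.16) in \cite{Zolo}:
$$\X^+_{\a,\rho}\,\elaw\,\Z_{\a\rho}^{\,\rho}\times\Z_\rho^{-\rho}.$$
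By the main result of \cite{MSU}, the density of $\log\Z_\rho$ is log-concave for $\rho\le1/2$, and the ordering follows again.

In all these cases the ratio $T(x)/x$ is analytic. It is not constant, because the moment of order $\a$ is infinite for the index $\a$ and finite for the index $\a'$. It is therefore strictly increasing.

Suppose finally that $\rho\in(1/2,1)$, and let $f_\a$ be the density of $\X^+_{\a,\rho}$. Fourier inversion gives
$$f_\a(0)\,=\,\frac{\Ga(1+1/\a)\sin(\pi\rho)}{\pi\rho}\qquad\mbox{and}\qquad f_\a'(0)\,=\,-\frac{\Ga(1+2/\a)\sin(2\pi\rho)}{2\pi\rho}\cdot$$
Hence
$$\tau(\a)\,=\,\frac{f_\a'(0)}{f_\a(0)^2}\,=\,-\pi\rho\cot(\pi\rho)\,\frac{\Ga(1+2/\a)}{\Ga(1+1/\a)^2}$$
is strictly decreasing in $\a$, by the log-convexity of the Gamma function and the inequality $\cot(\pi\rho)<0$. Differentiating $f_\a(T)\,T'=f_{\a'}$ at zero, we obtain
$$T''(0)\,=\,\frac{f_{\a'}(0)^2}{f_\a(0)}\,\big(\tau(\a')-\tau(\a)\big)\,<\,0.$$
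Thus $T(x)/x$ decreases near zero, and the ordering fails.
\qed

\begin{Coro}
Let $Q_\a$ be the quantile function of the standard symmetric $\a$-stable law. For all $1/2<p<p'<1$, the mapping $\a\mapsto Q_\a(p')/Q_\a(p)$ is strictly decreasing on $(0,2]$. In particular, the index and the scale of a symmetric stable law are determined by any two quantiles above the median.
\end{Coro}

\begin{proof}
The quantile of $|\X_\a|$ at level $2p-1$ is $Q_\a(p)$, and we apply Theorem D (a) with $d=1$.
\end{proof}

\begin{Rem}
We do not claim that the star order in Theorem D (a) can be replaced by the convex transform order, and we expect this to fail near $\a=2$. It would be interesting to find the range of indices on which it holds, and also the exact order of total positivity of the two kernels in Theorem B as a function of $\a$.
\end{Rem}

\end{document}
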